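\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\def\P{\mathbb P}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\OO{\mathcal O}
\def\CC{\mathcal C}
\def\DD{\mathcal D}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Twisted cotangent bundles on an Enriques surface]{Positivity of Twisted Cotangent Bundles on an Enriques Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the pseudoeffective cone of the projectivized cotangent bundle of every unnodal Enriques surface $Y$. The twist of $\Omega_Y$ by a real class $D$ is pseudoeffective exactly when $D.H\geq 2\phi(H)$ for all ample $H$, where $\phi$ is the Cossec--Dolgachev function. This description fails on every nodal surface. On an arbitrary Enriques surface we also classify the line bundles $L$ for which $\Omega_Y\otimes L$ is nef. As applications we obtain:

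1) the sharp lower bound for the degree of a foliation or web on an unnodal Enriques surface;

2) the pseudoeffective cone of $\P(\Omega_S)$ for the K3 cover $S$ of a very general Enriques surface;

3) the nefness of $\Omega_Y\otimes A^{2}$ for every ample line bundle $A$ on every Enriques surface.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Kobayashi proved that a K3 surface $S$ carries no symmetric differentials of positive degree \cite{Kob80}. More is true: $\Omega_S$ is not even pseudoeffective \cite{Nak04,BDPP13}. The quantitative form of these theorems is the problem of deciding which twists of $\Omega_S$ are pseudoeffective, and which are nef. Equivalently, one asks for the cones of divisors of the threefold $\P(\Omega_S)$. Among minimal surfaces of Kodaira dimension zero the problem concerns K3 and Enriques surfaces, since on the others the cotangent bundle becomes trivial on an \'etale cover.

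Gounelas and Ottem \cite{GO20} regard $\P(\Omega_S)$ as the exceptional divisor of the Hilbert square $S^{[2]}$. Using the work of Bayer and Macr\`i \cite{BM14}, they compute both cones for K3 surfaces of Picard number one in many degrees. Anella and H\"oring \cite{AH21} show that the twist of $\Omega_S$ by a nef class of square at least $8$ is pseudoeffective. For an Enriques surface this translates into the sufficient condition $D^2\geq 4$. Exact answers are scarce. For a very general K3 surface of degree two, for example, \cite{AH23} gives only bounds for the pseudoeffective threshold.

We solve the pseudoeffectivity problem for unnodal Enriques surfaces, where the cone has dimension eleven and infinitely many facets. We also solve the nefness problem for twists by line bundles on all Enriques surfaces.

\subsection{Summary of main results}

Let $Y$ be an Enriques surface, and let $\xi$ be the tautological class on $\P(\Omega_Y)$. For $D\in N^1(Y)$, we call $\Omega_Y\langle D\rangle$ pseudoeffective, big or nef if $\xi+D$ has that property. For $H$ in the positive cone, put
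\[
\phi(H)=\inf\{|H.F| : 0\neq F\in\Num(Y),\ F^2=0\}.
\]
Two Weyl group orbits in $\Num(Y)$ play a special role. They consist of the \emph{Fano classes} $\Delta$, with $\Delta^2=10$ and $\phi(\Delta)=3$, and the \emph{quartic classes} $\Lambda$, with $\Lambda^2=4$ and $\phi(\Lambda)=2$.

Each elliptic pencil $|2F|$ is a foliation, and it makes $\Omega_Y\langle 2F\rangle$ effective. Our first theorem says that these foliations account for the whole cone.

\begin{Thm}\label{thm:psef}
Let $Y$ be an unnodal Enriques surface and $D\in N^1(Y)$. The following are equivalent:
\begin{enumerate}
\item $\Omega_Y\langle D\rangle$ is pseudoeffective.
\item $D.\Delta\geq 6$ for every Fano class $\Delta$, and $D.\Lambda\geq 4$ for every quartic class $\Lambda$.
\item $D.H\geq 2\phi(H)$ for every ample class $H$.
\item $D$ lies in the closed convex hull of the sets $2F+\Nef(Y)$, where $F$ runs over the half-fibres of $Y$.
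\end{enumerate}
\end{Thm}

In fact this property characterizes unnodal surfaces.

\begin{Thm}\label{thm:nodal}
On every nodal Enriques surface $Y$ there are a class $D$ and an ample class $H$ such that $\Omega_Y\langle D\rangle$ is pseudoeffective and $D.H<2\phi(H)$.
\end{Thm}

Our result on nefness needs no hypothesis on the surface.

\begin{Thm}\label{thm:nef}
Let $L$ be a line bundle on an Enriques surface $Y$. Then $\Omega_Y\otimes L$ is nef if and only if one of the following holds:
\begin{enumerate}
\item $L.C\geq 2$ for every curve $C\subset Y$.
\item $L^2\geq 8$, and $L.F=1$ for a half-fibre $F$ whose pencil has twelve fibres of type $I_1$.
\end{enumerate}
\end{Thm}

Condition (a) is sufficient for real classes as well. We prove this by the Hilbert square method of \cite{GO20}, applied to the K3 cover. The bundles in (b) are handled by a different argument, which reduces their nefness to the semistability of a rank two bundle on a curve.

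\subsection{Applications}

A nonzero section of $\Sym^m\Omega_Y\otimes L$ defines an $m$-web on $Y$, or a foliation if $m=1$. We call the section \emph{irreducible} if its divisor on $\P(\Omega_Y)$ is prime. Theorem \ref{thm:psef} gives the best possible effective version of Kobayashi's vanishing.

\begin{Cor}\label{cor:webs}
Let $Y$ be unnodal, $H$ ample and $m\geq1$. If $\Sym^m\Omega_Y\otimes L$ has a nonzero section, then
\[
L.H\geq 2m\,\phi(H).
\]
Suppose that equality holds and the section is irreducible. Then either it is the foliation of an elliptic pencil $|2F|$ with $H.F=\phi(H)$, or $H$ is proportional to a quartic class $\Lambda$ and $L\equiv m\Lambda$.
\end{Cor}

Passing to the universal cover answers the pseudoeffectivity problem for a ten-dimensional family of K3 surfaces.

\begin{Cor}\label{cor:K3}
Let $\pi:S\to Y$ be the K3 cover of an unnodal Enriques surface. Then $\Omega_S\langle\pi^*D\rangle$ is pseudoeffective if and only if $D$ satisfies the conditions of Theorem \ref{thm:psef}. If $Y$ is very general, this describes the entire pseudoeffective cone of $\P(\Omega_S)$.
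\end{Cor}

Finally, we obtain uniform statements about ample twists.

\begin{Cor}\label{cor:ample}
Let $A$ be an ample line bundle on an Enriques surface $Y$.
\begin{enumerate}
\item $\Omega_Y\otimes A^2$ is nef and $\Omega_Y\otimes A^3$ is ample. Both exponents are optimal.
\item If $Y$ is unnodal, then $\Omega_Y\otimes A$ is pseudoeffective. It fails to be big exactly when $(A^2,\phi(A))$ is $(2,1)$ or $(4,2)$.
\end{enumerate}
\end{Cor}

\subsection{Open questions}

We do not determine the pseudoeffective cone for nodal surfaces. Nor do we decide the nefness of $\Omega_Y\langle D\rangle$ for non-integral $D$ of degree less than $2$ on some half-fibre. Suppose that $Y$ is unnodal and all its pencils have twelve fibres of type $I_1$. The computations of Section \ref{sec:cotangent} then give the necessary conditions
\[
D.F\geq1,\qquad (D+2F)^2\geq12,\qquad D.(F+F')\geq4
\]
for all half-fibres $F,F'$ with $F.F'=1$. Are they sufficient when $Y$ is very general?

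\subsection{Outline of the paper}

Sections \ref{sec:lattice} and \ref{sec:cotangent} collect the standard facts that we use. Section \ref{sec:phi} contains two lemmas on the function $\phi$. We construct nef twists in Section \ref{sec:hilb} and use them in Section \ref{sec:psef} to prove Theorems \ref{thm:psef} and \ref{thm:nodal}. The proof of Theorem \ref{thm:nef} is completed in Section \ref{sec:degreeone}, and the corollaries are proved in Section \ref{sec:applications}.

\subsection*{Notation and conventions}

We work over $\mathbb C$. Projective bundles parametrize one-dimensional quotients, and pull-backs of divisor classes to them are not indicated. We write $\equiv$ for numerical equivalence and $N^1(Y)=\Num(Y)_\R$. The open positive cone is $\CC\subset N^1(Y)$. The K3 cover is $\pi:S\to Y$, and $\iota$ is its covering involution.

\section{Review: The Enriques lattice and elliptic pencils}\label{sec:lattice}

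The facts in this section can be found in \cite{CD89}.

The lattice $\Num(Y)$ is even and unimodular of signature $(1,9)$. It contains isotropic vectors $F_1,\dots,F_{10}\in\overline\CC$ with $F_i.F_j=1$ for $i\neq j$, and the class $\Delta=\frac13\sum F_i$ is integral. The vectors
\[
\alpha_0=\Delta-F_1-F_2-F_3,\qquad \alpha_i=F_i-F_{i+1}\quad(1\leq i\leq9)
\]
form a root basis of type $E_{10}$. The dual basis is
\begin{gather*}
\omega_0=\Delta,\qquad \omega_1=\Delta-F_1,\qquad \omega_2=2\Delta-F_1-F_2,\\
\omega_i=F_{i+1}+\dots+F_{10}\quad(3\leq i\leq9).
\end{gather*}
Let $W$ be the Weyl group. Every class in $\CC$ is $W$-conjugate to a nonnegative combination of the $\omega_i$. The group $W$ acts transitively on vectors of square $-2$, and on primitive isotropic vectors in $\overline\CC$. We have $\phi(\omega_0)=3$ and $\phi(\omega_1)=2$. A \emph{Fano class} is a $W$-conjugate of $\omega_0$, and a \emph{quartic class} is a $W$-conjugate of $\omega_1$.

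The formula for $\phi$ defines a homogeneous, superadditive function on $\overline\CC$. It is therefore continuous on $\CC$. By Riemann--Roch, every nonzero integral class in $\overline\CC$ is effective.

Every elliptic pencil on $Y$ has exactly two multiple fibres. They have the form $2F$ and $2F^\dagger$ with $F\equiv F^\dagger$, and $F$ and $F^\dagger$ are called \emph{half-fibres}. The classes of half-fibres are the primitive nef isotropic vectors.

An irreducible curve of negative square on $Y$ is a smooth rational $(-2)$-curve. The surface is \emph{nodal} if it contains such a curve and \emph{unnodal} otherwise. If $Y$ is unnodal, then $\Nef(Y)=\overline\CC$ and all fibres of all elliptic pencils are irreducible.

\section{Review: The projectivized cotangent bundle}\label{sec:cotangent}

\subsection*{Intersection numbers and rational curves}

Since $c_1(Y)\equiv0$ and $c_2(Y)=12$, on $\P(\Omega_Y)$ we have
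\begin{equation}\label{eq:int}
(m\xi+D).(\xi+A).(\xi+B)=D.(A+B)+m(A.B-12).
\end{equation}
If $\Omega_Y\langle D\rangle$ is nef, then so is its determinant $2D$, and \eqref{eq:int} gives $D^2\geq4$.

Let $\nu:\P^1\to C\subset Y$ be the normalization of a rational curve. The image of $\nu^*\Omega_Y\to\Omega_{\P^1}$ has degree at most $-2$, and at most $-3$ if $C$ has a cusp. So nefness of $\Omega_Y\langle D\rangle$ also forces
\begin{equation}\label{eq:rational}
D.C\geq2,\qquad\text{and}\qquad D.C\geq 3\ \text{ if $C$ has a cusp.}
\end{equation}

\subsection*{The divisor of an elliptic pencil}

The differential of the pencil $|2F|$ is a section of $\Omega_Y(4F)$. It vanishes to order one along the two half-fibres. After dividing by their equations we obtain an effective divisor
\[
\Sigma_F\equiv\xi+2F
\]
on $\P(\Omega_Y)$. If all fibres are irreducible, the divided section has only isolated zeros, and then $\Sigma_F$ is prime. This applies to every pencil on an unnodal surface.

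\subsection*{The Hilbert square of the cover}

Write $H^2(S^{[2]},\Z)=H^2(S,\Z)\oplus\Z\delta$, where $2\delta$ is the class of the exceptional divisor. The Beauville--Bogomolov form $q$ has $q(\delta)=-2$. It identifies $H_2(S^{[2]},\Z)$ with $H^2(S,\Z)\oplus\Z\frac\delta2$. The exceptional divisor is $\P(\Omega_S)$, and for $A\in N^1(S)$ we have
\begin{equation}\label{eq:restrict}
(A-2\delta)|_{\P(\Omega_S)}=2(\xi+A).
\end{equation}

We use the following consequence of \cite[Theorem 12.2 and Proposition 12.6]{BM14}; see also \cite{HT09}.

\begin{Thm}\label{thm:mori}
The closed cone of curves of $S^{[2]}$ is generated by the positive cone together with the integral classes $\beta$ in it that satisfy $q(\beta)\geq-\frac52$.
\end{Thm}

\section{Two Lemmas on the Function $\phi$}\label{sec:phi}

The first lemma reduces inequalities involving $\phi$ to the case of Fano and quartic classes.

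\begin{Lem}\label{lem:decomp}
Every $H\in\CC$ can be written as
\[
H=a\Delta+\sum_j b_j\Lambda_j+cF,\qquad a,b_j,c\geq0,
\]
where $\Delta$ is a Fano class, the $\Lambda_j$ are quartic classes, $F\in\overline\CC$ is primitive isotropic, and
\[
\phi(H)=3a+2\sum_j b_j.
\]
\end{Lem}

\begin{proof}
We may assume that $H$ is a nonnegative combination of the $\omega_i$. Put $F=\omega_9=F_{10}$. We claim that each of $\omega_1,\dots,\omega_8$ is a positive combination of quartic classes of degree $2$ on $F$. This is clear for $\omega_1$ and for $\omega_2=(\Delta-F_1)+(\Delta-F_2)$.

For $3\leq i\leq8$, let $W_i$ be generated by the reflections in the $\alpha_k$ with $k\neq i$. This group is finite because $\omega_i^2>0$, and its space of invariants is $\R\omega_i$. Hence $\sum_{w\in W_i}w(\omega_1)$ is a positive multiple of $\omega_i$. The group $W_i$ permutes $F_{i+1},\dots,F_{10}$, all of which have degree $2$ on $\omega_1$. So $w(\omega_1).F=2$ for all $w\in W_i$, and the claim follows.

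This gives a decomposition with $H.F=3a+2\sum b_j$, so $\phi(H)\leq 3a+2\sum b_j$. Superadditivity of $\phi$ gives the opposite inequality.
\end{proof}

By the reverse triangle inequality, the lemma contains the classical bound
\begin{equation}\label{eq:phibound}
\phi(H)\leq\sqrt{H^2}.
\end{equation}
In particular, if $\Gamma\in\CC$ is integral with $\Gamma^2=2$, there is an isotropic $F\in\overline\CC$ with $\Gamma.F=1$. Then $\Gamma=F+F'$ with $F'\in\overline\CC$ isotropic.

\begin{Lem}\label{lem:degree}
Let $D\in\CC$ satisfy $\phi(D)\geq2$, and let $\Gamma\in\overline\CC$ be integral and nonzero. Let $j$ be a positive integer such that either
\[
\text{\textup{(i)}}\ \ j^2\leq4\Gamma^2+5,\qquad\text{or}\qquad\text{\textup{(ii)}}\ \ j\text{ is even and }j^2\leq4\Gamma^2+12.
\]
Then $D.\Gamma\geq j$.
\end{Lem}

\begin{proof}
By Lemma \ref{lem:decomp}, $D$ is the sum of a class in $\overline\CC$ and a convex combination of classes $\Lambda$ and $\frac23\Delta$. It is therefore enough to treat these two cases. We use repeatedly that $\Gamma^2$ is even.

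Let $D=\Lambda$ and $n=\Lambda.\Gamma$. Then $n^2\geq4\Gamma^2$ by the Hodge index theorem, and $n\geq2$. Suppose that $j>n$. If $n=2$, then $\Gamma^2=0$ and both (i) and (ii) fail. If $n\geq3$, then
\[
j^2-4\Gamma^2=(j^2-n^2)+(n^2-4\Gamma^2)\geq7,
\]
so (ii) holds. This forces $j=n+1$, and $(n,\Gamma^2)$ is $(3,2)$ or $(5,6)$. In both cases $\Gamma-\Lambda$ is isotropic of degree $\pm1$ on $\Lambda$. This contradicts $\phi(\Lambda)=2$.

Now let $D=\frac23\Delta$ and $n=\Delta.\Gamma$. Then $n^2\geq10\Gamma^2$ and $n\geq3$. Suppose that $3j>2n$.

In case (i) we get $(2n+1)^2/9\leq 2n^2/5+5$, so $n\leq6$. If $n\leq4$, then $\Gamma^2=0$ and $j\geq3$. If $n$ is $5$ or $6$, then $\Gamma^2\leq2$ and $j\geq4$. Both possibilities contradict (i).

In case (ii), write $j=2k$. Then $n\leq3k-1$ and
\[
k^2-3\leq\Gamma^2\leq(3k-1)^2/10.
\]
Hence $k\leq3$, and $k\neq1$ because $n\geq3$. If $k=2$, then $(n,\Gamma^2)=(5,2)$. But then $\Gamma=F+F'$ as above, which gives $n\geq6$. If $k=3$, then $(n,\Gamma^2)=(8,6)$. Now $\Delta-\Gamma$ is isotropic of degree $2$ on $\Delta$, which contradicts $\phi(\Delta)=3$.
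\end{proof}

\section{Nef Twists via the Hilbert Square}\label{sec:hilb}

The K3 cover may have large Picard number. Nevertheless, the walls of the nef cone of its Hilbert square can be controlled on $Y$.

\begin{Prop}\label{prop:nef}
Let $Y$ be any Enriques surface, and let $D\in N^1(Y)$ satisfy $D.C\geq2$ for every curve $C$. Then $\pi^*D-2\delta$ is nef on $S^{[2]}$, and $\Omega_Y\langle D\rangle$ is nef.
\end{Prop}

\begin{proof}
The second assertion follows from the first by \eqref{eq:restrict}. Nefness is a closed condition, so after adding a small ample class we may assume that $D$ is ample. Nonzero integral isotropic classes in $\overline\CC$ are effective, so $\phi(D)\geq2$. By \eqref{eq:phibound},
\[
q(\pi^*D-2\delta)=2D^2-8\geq0.
\]
Thus $\pi^*D-2\delta$ is nonnegative on the positive cone.

By Theorem \ref{thm:mori}, it remains to consider a class $\beta=G-\frac k2\delta$ in the closed cone of curves, with $G\in\NS(S)$, $k\in\Z$ and
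\begin{equation}\label{eq:k}
k^2\leq2G^2+5.
\end{equation}
We must show that $\pi^*D.G\geq2k$.

Nef classes on $S$ induce nef classes on $S^{[2]}$, so $G$ is pseudoeffective. This settles the case $k\leq0$. Let $k\geq1$. The class $A-\epsilon\delta$ is ample for $A$ ample and $\epsilon>0$ small, so $G\neq0$. Since $G^2\geq-2$, Riemann--Roch shows that $G$ is effective.

Suppose first that $\iota^*G=G$. Then $G=\pi^*\Gamma$ with $\Gamma\in\Num(Y)$, and \eqref{eq:k} reads $k^2\leq4\Gamma^2+5$. Hence $\Gamma\in\overline\CC$. Case (i) of Lemma \ref{lem:degree} gives $\pi^*D.G=2D.\Gamma\geq2k$.

Otherwise put $\Gamma=\pi_*G$, so that $\pi^*D.G=D.\Gamma$. The nonzero class $G-\iota^*G$ is orthogonal to $\pi^*D$. Therefore
\[
4G^2-2\Gamma^2=(G-\iota^*G)^2<0.
\]
The left side is divisible by $4$, so $2G^2\leq\Gamma^2-2$. By \eqref{eq:k}, we get $k^2\leq\Gamma^2+3$. If $k=1$, then $D.\Gamma\geq2$ because $\Gamma$ is effective and nonzero. If $k\geq2$, then $\Gamma\in\CC$, and case (ii) of Lemma \ref{lem:degree} applies with $j=2k$.
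\end{proof}

\section{The Pseudoeffective Cone}\label{sec:psef}

On an unnodal surface, Proposition \ref{prop:nef} shows that $\xi+\Lambda$ and $\xi+\frac23\Delta$ are nef. The square of the first class gives a facet of the pseudoeffective cone directly. The second class is big, and we instead restrict it to ten of the divisors $\Sigma_F$.

\begin{Prop}\label{prop:facets}
Let $Y$ be unnodal, and let $G\equiv m\xi+D$ be a prime divisor on $\P(\Omega_Y)$.
\begin{enumerate}
\item Let $\Delta=\frac13\sum F_i$ be a Fano class. If $G$ is one of the $\Sigma_{F_i}$, then $D.\Delta=6m$. Otherwise $D.\Delta\geq\frac{120}{19}m$.
\item Let $\Lambda$ be a quartic class. Then $D.\Lambda\geq4m$. If equality holds, then either $G=\Sigma_F$ for some half-fibre $F$, or $D=m\Lambda$.
\end{enumerate}
\end{Prop}

\begin{proof}
(a) The first assertion is the equality $2F_i.\Delta=6$. If $G$ differs from the prime divisor $\Sigma_{F_i}$, then $G.\Sigma_{F_i}$ is an effective cycle. By \eqref{eq:int},
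\[
0\leq G.\Sigma_{F_i}.\left(\xi+\tfrac23\Delta\right)=D.\left(2F_i+\tfrac23\Delta\right)-8m.
\]
Summing over $i$ gives $\frac{38}3D.\Delta\geq80m$.

(b) We have $0\leq G.(\xi+\Lambda)^2=2D.\Lambda-8m$. Assume that equality holds and that $G$ is not of the form $\Sigma_F$. Write $D=m\Lambda+y$ with $y.\Lambda=0$. For any half-fibre $F$ with $\Lambda.F=2$,
\[
0\leq G.\Sigma_F.(\xi+\Lambda)=2y.F.
\]
Write $\Lambda=\Delta-F_1$. For $2\leq i\leq10$, both $F_i$ and $\Lambda-F_i$ are classes of such half-fibres. Hence $y.F_i=0$. The classes $\Lambda,F_2,\dots,F_{10}$ span $N^1(Y)$, so $y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:psef}]
(a)$\Rightarrow$(b). Every prime divisor $m\xi+D$ has $m\geq0$. By Proposition \ref{prop:facets}, the linear forms $D.\Delta-6m$ and $D.\Lambda-4m$ are nonnegative on all prime divisors. They are therefore nonnegative on the pseudoeffective cone.

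(b)$\Rightarrow$(c). By Lemma \ref{lem:decomp}, it suffices to check that $D.F\geq0$ for every primitive isotropic $F\in\overline\CC$. Choose an integral isotropic $F'$ with $F.F'=1$, and a nonzero integral class $x$ orthogonal to both $F$ and $F'$. For $n\in\Z$, the class
\[
H_n=F+F'+nx-\tfrac12n^2x^2F
\]
has square $2$. It is $W$-conjugate to $\omega_8$, the only nonnegative integral combination of the $\omega_i$ of square $2$. By the proof of Lemma \ref{lem:decomp}, $H_n$ is then a positive combination of quartic classes. So $D.H_n>0$. Since $x^2<0$, letting $n\to\infty$ gives $D.F\geq0$.

(c)$\Rightarrow$(d). Let $\DD$ be the convex set in (d), and suppose that $D\notin\DD$. Then there is a class $H$ with $D.H<\inf_{D'\in\DD}D'.H$. The set $\DD$ is stable under addition of $\overline\CC$, so $H\in\overline\CC$. The infimum equals $2\phi(H)$. For $A$ ample and $\epsilon>0$ small, we get
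\[
D.(H+\epsilon A)<2\phi(H)\leq2\phi(H+\epsilon A),
\]
which contradicts (c).

(d)$\Rightarrow$(a). Each class $\xi+2F$ is represented by the effective divisor $\Sigma_F$.
\end{proof}

On a nodal surface, logarithmic forms along a $(-2)$-curve produce additional sections. The argument is the Riemann--Roch estimate that goes back to Bogomolov.

\begin{proof}[Proof of Theorem \ref{thm:nodal}]
Every vector of square $-2$ is $W$-conjugate to $\alpha_2$. So a given $(-2)$-curve is orthogonal to some quartic class $\Lambda$. Apply reflections in $(-2)$-curves until $\Lambda$ is nef. The class of the given curve becomes, up to sign, a sum of $(-2)$-curves. We thus obtain a nef quartic class $\Lambda$ and a $(-2)$-curve $R$ with $\Lambda.R=0$.

The bundle $V=\Omega_Y(\log R)$ has $c_1(V)\equiv R$ and $c_2(V)=e(Y\setminus R)=10$. Its twist by $\Lambda-\frac12R$ has $c_1\equiv2\Lambda$ and $c_2=\frac{29}2$. For even $m$, put $V_m=\Sym^mV\otimes\OO(m\Lambda-\frac m2R)$. Then
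\[
\chi(V_m)=\left(16-\tfrac{29}2\right)\frac{m^3}6+O(m^2).
\]
The Serre dual of $V_m$ is $V_m(-B_m)$, where $B_m\equiv2m\Lambda$ is effective. So $h^2(V_m)\leq h^0(V_m)$, and $h^0(V_m)$ grows like $m^3$.

Since $V\subset\Omega_Y(R)$, the class $\xi+\Lambda+\frac12R$ is big. Hence $\Omega_Y\langle D\rangle$ is pseudoeffective for $D=(1-\epsilon)\Lambda+\frac12R$ and small $\epsilon>0$. We have $D.\Lambda<4=2\phi(\Lambda)$. By continuity, $D.H<2\phi(H)$ for ample $H$ close to $\Lambda$.
\end{proof}

\section{Line Bundles of Degree One on a Half-Fibre}\label{sec:degreeone}

\begin{Prop}\label{prop:degreeone}
Let $F$ be a half-fibre whose pencil has twelve fibres of type $I_1$, and let $L$ be a line bundle with $L.F=1$. Then $\Omega_Y\otimes L$ is nef if and only if $L^2\geq8$.
\end{Prop}

\begin{proof}
We work on $S$. The pencil lifts to an elliptic fibration $f:S\to\P^1$ with fibre class $E=\pi^*F$. Its singular fibres are $24$ irreducible nodal curves. Let $Z$ be the set of their nodes. The differential $df$ gives the exact sequence
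\begin{equation}\label{eq:df}
0\to\OO_S(-2E)\to\Omega_S\to I_Z(2E)\to0,
\end{equation}
which is also used in \cite{Tot20} to study Bott vanishing. The corresponding divisor $\Sigma\equiv\xi+2E$ in $\P(\Omega_S)$ is the blow-up of $S$ along $Z$. Denote its exceptional curves by $e_i$.

Put $A=\pi^*L$, so that $A.E=2$. Then
\[
M:=(\xi+A)|_\Sigma=A+2E-\sum e_i,\qquad M^2=2L^2-16.
\]
This shows that $L^2\geq8$ is necessary. For the converse, subtract a multiple of the nef class $F$ from $L$ to arrange that $L^2=8$. Then $A^2=16$ and $M^2=0$.

\smallskip
\emph{Step 1: The double cover.} All fibres of $f$ are integral, so $A$ defines a finite double cover
\[
\rho:S\to Q=\P(f_*A).
\]
Let $\sigma$ be its involution and $B\sim-\rho^*K_Q$ its smooth ramification curve. The points of $Z$ are fixed by $\sigma$, so $Z\subset B$. Since $\iota^*A\cong A$, the involution $\iota$ descends to $Q$.

Let $\gamma$ be a section of $Q\to\P^1$ and $C=\rho^*\gamma$. Then $C\sim A+jE$ for some integer $j$. It follows that
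\begin{equation}\label{eq:C}
C^2=2\gamma^2\in4\Z,\qquad A.C=8+\tfrac12C^2,\qquad B.C=C^2+4.
\end{equation}
The divisor $C$ is reduced. Otherwise it would be twice a section of $f$, and $\gamma$ would be the unique negative section of $Q$. Then $\iota$ would preserve a smooth rational curve, although it has no fixed points.

So $C$ is irreducible or a sum of two distinct sections, and it shares no component with $B$. In particular $\gamma^2\geq-2$. Thus $-K_Q$ is nef and big. The same holds for $B$, which is therefore connected. From $B.E=4$ and $B^2=16$ we find
\[
B\sim2H,\qquad\text{where } H:=A-3E.
\]
Now $\xi+A\equiv\Sigma+H+E$, and $H+E$ is nef. It therefore suffices to prove that $M$ is nef on $\Sigma$. Assume that it is not.

\smallskip
\emph{Step 2: Reduction to a section of $Q$.} The singular fibres of $\Sigma\to\P^1$ have the form $C_i+2e_i$, with $M.C_i=0$ and $M.e_i=1$. Let $T\to\P^1$ be the double cover branched at the $24$ critical values. Let $g:\Sigma'\to T$ be the normalized base change. It is the double cover of $\Sigma$ branched along $\sum C_i$, and its singular fibres have type $I_2$.

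The pull-back $M'$ of $M$ has degree $2$ on the smooth fibres and multidegree $(0,2)$ on the singular ones. On every fibre it is globally generated, with $h^0=2$ and $h^1=0$. So $U=g_*M'$ is a bundle of rank two, and $M'$ is the pull-back of $\OO(1)$ under a morphism $\Sigma'\to\P(U)$ of degree two. Moreover $\deg U=\frac12M'^2=0$.

A semistable bundle of degree zero on a curve is nef \cite[Theorem 6.4.15]{Laz04}. Hence $U$ is not semistable, and $\P(U)$ has exactly one section on which $\OO(1)$ has negative degree. Away from the critical values, $\P(U)$ is the base change of $Q$. By uniqueness, the negative section is invariant under the involution of $T$. It thus comes from a section $\gamma$ of $Q$.

In other words, there is exactly one section $\gamma$ of $Q$ such that the strict transform $\tilde C\subset\Sigma$ of $C=\rho^*\gamma$ satisfies $M.\tilde C<0$. Since $\iota$ preserves $M$, it preserves $C$.

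\smallskip
\emph{Step 3: The curve $C$ contains $Z$.} As $C.E=2$, the multiplicity of $C$ at a node of a fibre is at most one. Let $k$ be the number of points of $Z$ on $C$. It is even, because $\iota$ acts freely. By \eqref{eq:C} and the inclusion $Z\subset B$,
\[
0>M.\tilde C=12+\tfrac12C^2-k,\qquad k\leq\min(24,\,C^2+4).
\]
These inequalities give $16<C^2<24$. Hence $C^2=20$ and $k=24$. So $C\in|H+4E|$ passes through all of $Z$.

\smallskip
\emph{Step 4: A logarithmic form.} Twist \eqref{eq:df} by $H+2E$. Since $H^1(S,\OO(H))=0$, an equation $c$ of $C$ lifts to a section $\theta$ of $\Omega_S(H+2E)$. Thus
\[
\theta\wedge df=c\,\omega,
\]
where $\omega$ is a nonzero holomorphic two-form.

The line bundles involved are pulled back from $Q$, and we give them the induced $\sigma$-linearizations. Then $df$ and $c$ are invariant, while $\sigma^*\omega=-\omega$. So we may replace $\theta$ by its anti-invariant part. Along the fixed curve $B$, an anti-invariant form is conormal. Therefore $\theta|_B$ is a section of
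\[
\OO_B(H+2E-B)=\OO_B(2E-H).
\]
This section is nonzero because $c|_B\neq0$. The line bundle has degree $8-8=0$, so it is trivial.

By Kawamata--Viehweg vanishing, $H^1(S,\OO(-H-2E))=0$. A trivializing section of $\OO_B(H-2E)$ thus extends to a section $s$ of $\OO_S(H-2E)$. The product $s\theta$ is a section of $\Omega_S(B)$ whose restriction to $B$ is conormal and nonzero. That is, it is a section of $\Omega_S(\log B)$ with nonzero constant residue.

The connecting map $H^0(\OO_B)\to H^1(\Omega_S)$ of the residue sequence is injective, because the class of $B$ is nonzero. So no such section exists, and $M$ is nef.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nef}]
Conditions (a) and (b) are sufficient by Propositions \ref{prop:nef} and \ref{prop:degreeone}.

Conversely, suppose that $\Omega_Y\otimes L$ is nef. By Section \ref{sec:cotangent}, $L$ is nef, $L^2\geq4$, and $L$ has degree at least $2$ on every rational curve. In particular $L$ is ample. If (a) fails, there is an irreducible curve $F$ with $L.F=1$. It is not a $(-2)$-curve, so $F^2=0$ by the Hodge index theorem. Its class is primitive, so $F$ is a half-fibre.

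The fibres of $|2F|$ have degree $2$ on $L$. A reducible fibre or a singular half-fibre would contain a rational curve of degree $1$, and a cuspidal fibre would have degree $2$. All of these are excluded by \eqref{eq:rational}. Since $e(Y)=12$, the pencil has twelve fibres of type $I_1$. Proposition \ref{prop:degreeone} now gives $L^2\geq8$.
\end{proof}

\section{Applications to Webs and Ample Twists}\label{sec:applications}

\begin{proof}[Proof of Corollary \ref{cor:webs}]
The inequality is Theorem \ref{thm:psef}(c) for $D=L/m$. Suppose that equality holds for a prime divisor $G\equiv m\xi+L$, and decompose $H$ as in Lemma \ref{lem:decomp}. Then
\[
a(L.\Delta-6m)+\sum_jb_j(L.\Lambda_j-4m)+c\,L.F=0.
\]
Every term is nonnegative, so every term vanishes.

If $a>0$, Proposition \ref{prop:facets}(a) shows that $G$ is the divisor of an elliptic pencil. If $a=0$, then some $b_j$ is positive. By Proposition \ref{prop:facets}(b), either $G$ is again such a divisor, or $L\equiv m\Lambda_j$. In the latter case $\Lambda_j.H=2\phi(H)\leq2\sqrt{H^2}$. The Hodge index theorem then shows that $H$ is proportional to $\Lambda_j$. Finally, if $G=\Sigma_{F'}$, the assumed equality says that $H.F'=\phi(H)$.
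\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:K3}]
The map $\P(\Omega_S)\to\P(\Omega_Y)$ is finite and surjective, and it respects tautological classes. Pull-back along such a map preserves and reflects pseudoeffectivity. A very general Enriques surface is unnodal and satisfies $\NS(S)=\pi^*\Num(Y)$, so in that case every class is a pull-back.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ample}]
(a) The class $\xi+2A$ is nef by Proposition \ref{prop:nef}. It is also relatively ample, so $\xi+3A$ is ample. For optimality, take $Y$ unnodal and $A=F+F'$ with $F.F'=1$. The effective cycle $\Sigma_F.\Sigma_{F'}$ has degree $4t-8$ on $\xi+tA$. So this class is not nef for $t<2$, and it is not ample for $t=2$.

(b) We first observe that $\xi+A$ is big if and only if $A.H>2\phi(H)$ for all $H\in\CC$. Indeed, bigness means that $A$ is an interior point of the set $\DD$ of Theorem \ref{thm:psef}(d). The supporting hyperplanes of $\DD$ have the form $D.H=2\phi(H)$ with $0\neq H\in\overline\CC$. If $H^2=0$, then applying \eqref{eq:phibound} to $H+\epsilon A$ gives $\phi(H)=0<A.H$. So only the classes $H\in\CC$ matter.

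If $A^2=2$, then $A\equiv F+F'$ lies in $\DD$. It is a boundary point, because $A.A=2\phi(A)$. If $A^2\geq4$, then
\[
A.H\geq\sqrt{A^2}\sqrt{H^2}\geq2\phi(H)
\]
for all $H\in\CC$. Equality throughout holds exactly when $A^2=4$, $\phi(A)=2$ and $H$ is proportional to $A$.
\end{proof}

\begin{Rem}
Let $\Delta$ be a Fano class on an unnodal surface. Then $\sum\Sigma_{F_i}\equiv10\xi+6\Delta$, so Theorem \ref{thm:psef} shows that $\Omega_Y\langle t\Delta\rangle$ is pseudoeffective exactly for $t\geq\frac35$. The criterion of \cite{AH21} applies only for $t\geq\sqrt{2/5}$. By Proposition \ref{prop:nef} and the equality $\Sigma_{F_1}.\Sigma_{F_2}.(\xi+t\Delta)=12t-8$, the same twist is nef exactly for $t\geq\frac23$. For a quartic class, both thresholds equal $1$.
\end{Rem}

\end{document}
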